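\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Rad}{\mathsf{Rad}_{\Sn}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\scal}{\mathrm{scal}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
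\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\allowdisplaybreaks

\begin{document}

\title{The full Dirac spectrum and the hyperspherical radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a closed connected spin $n$-manifold admits a $1$-Lipschitz map of degree $d\neq0$ to a round sphere.
We prove that the Riesz means of order at least $n+4$ of its Dirac spectrum are at least $|d|$ times those of the sphere, at every level.
Equality at a single nontrivial level forces the map to be an isometry.
For order $2$ we obtain a lower bound with the sharp Weyl constant and the sharp threshold.
At the bottom of the spectrum both inequalities give B\"ar's estimate of the first eigenvalue by the hyperspherical radius.
Further consequences are explicit bounds for all eigenvalues and sharp comparisons of Poisson traces and zeta functions.
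We also show that the eigenvalues cannot be compared one by one and that, for $n\ge4$, their partial sums cannot be compared either.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure the size of a closed connected oriented Riemannian $n$-manifold $M$, originating in the work of Gromov and Lawson \cite{GL}, is to wrap it around spheres.
The hyperspherical radius $\Rad(M)$ is the maximal $R$ for which some $1$-Lipschitz map from $M$ to the round sphere $\Sn(R)$ has nonzero degree.

Let $M$ be spin, with Dirac operator $\D$.
We write $N=2^{\lfloor n/2\rfloor}$ for the rank of the spinor bundle $\Sigma M$ and $0\le\ell_1(M)\le\ell_2(M)\le\cdots$ for the eigenvalues of $|\D|$, repeated according to multiplicity.
B\"ar \cite{B} proved that
\begin{equation}\label{eq.Baer}
\ell_1(M)\le\frac{n}{2R}=\ell_1(\Sn(R)),\qquad R=\Rad(M),
\end{equation}
with equality only for round spheres.
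We show that \eqref{eq.Baer} is the lowest case of a sharp comparison between the entire spectra of $M$ and $\Sn(R)$.
Put $x_+=\max\{x,0\}$.

\begin{maintheorem}
Let $f\colon M\to\Sn(R)$ be a $1$-Lipschitz map of degree $d\ne0$, where $M$ is a closed connected Riemannian spin manifold and $n=\dim M\ge2$.
Then
\begin{equation}\label{eq.main}
\sum_j\big(\Lambda-\ell_j(M)\big)_+^\gamma\ \ge\ |d|\,\sum_j\big(\Lambda-\ell_j(\Sn(R))\big)_+^\gamma
\end{equation}
for all $\Lambda>0$ and $\gamma\ge n+4$.
For any given $\Lambda>\frac n{2R}$ and $\gamma\ge n+4$, equality holds if and only if $f$ is a Riemannian isometry.
Moreover, for all $\Lambda>0$,
\begin{equation}\label{eq.Weyl}
\sum_j\big(\Lambda-\ell_j(M)\big)_+^2\ \ge\ |d|\,\frac{4NR^n}{(n+2)!}\Big(\Lambda-\frac n{2R}\Big)_+^{n+2}.
\end{equation}
\end{maintheorem}

One may always take $R=\Rad(M)$.
Both right-hand sides are positive as soon as $\Lambda>\frac n{2R}$, so each of the two inequalities implies \eqref{eq.Baer}.
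As $\Lambda\to\infty$, each of them turns into the volume estimate $\vol(M)\ge|d|\vol(\Sn(R))$.

The strongest statement one might hope for is $\ell_k(M)\le\ell_k(\Sn(R))$ for all $k$.
We prove that this is false in every dimension.
For $n\ge4$ the corresponding inequality for $\ell_1+\dots+\ell_k$ is false as well, and \eqref{eq.main} fails for all $\gamma\le1$ (Theorem~\ref{thm.counter}).
Thus a lower bound on $\gamma$ is necessary.
We do not know the optimal one.

Upper bounds for Dirac eigenvalues by index theory start with Vafa and Witten \cite{VW}, see also Atiyah \cite{A}.
Their method bounds $\ell_k$ by a multiple of $k^{1/n}$, and Gromov \cite{G1} developed it for contracting maps, but the constants are not sharp.
For the first eigenvalue, \eqref{eq.Baer} was preceded by results of Baum \cite{Ba}, Herzlich \cite{He} and Goette \cite{Go}.
Shi \cite{S} has extended it to manifolds with boundary.
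Qiu, Shi and Wu \cite{QSW} compare higher eigenvalues with those of the round sphere under curvature assumptions.
They treat all eigenvalues on $S^2$ and, in higher dimensions, the lowest eigenvalues and those beyond an index depending on the metric.
To our knowledge, no sharp comparison at all levels was known for Lipschitz maps.

Our proof uses an operator of Callias type \cite{C} on a double cone over $M$.
Its index is a multiple of $d$.
Its square is a harmonic oscillator, whose spectrum is determined by the $\ell_j(M)$, plus $n+1$ bounded terms.
For exponential functions of such an operator one could estimate the supertrace by H\"older's inequality, as Getzler and Szenes \cite{GS} do for the Chern character.
To reach Riesz means, we prove a replacement for H\"older's inequality which applies to convex functions (Lemma~\ref{lem.convex}).

Section~\ref{sec.Riesz} collects elementary facts about Riesz means, and Section~\ref{sec.appl} draws consequences from the main theorem.
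Sections~\ref{sec.trace} and~\ref{sec.cone} contain the trace inequalities and the analysis on the cone.
They are combined in Section~\ref{sec.proof}.
The counterexamples are constructed in Section~\ref{sec.counter}.
Section~\ref{sec.concl} contains remarks and open problems, together with a negative answer to a question from \cite{B} on area contracting maps.

\section{Riesz means}\label{sec.Riesz}

\begin{definition}
For $\gamma>0$ the \emph{Riesz mean of order $\gamma$} of $M$ is
$\RR_\gamma(M,\Lambda)=\sum_j(\Lambda-\ell_j(M))_+^\gamma$.
We let $\RR_0(M,\Lambda)$ be the number of indices $j$ with $\ell_j(M)<\Lambda$.
\end{definition}

\begin{remark}
Multiplying the metric by $c^2$ divides each $\ell_j$ by $c$.
Hence it suffices to prove the main theorem for the unit sphere $\Sn=\Sn(1)\subset\R^{n+1}$.
\end{remark}

\begin{example}\label{ex.sphere}
The Dirac eigenvalues of $\Sn$ are $\pm(\frac n2+k)$, $k\ge0$, each with multiplicity $N\binom{k+n-1}{k}$, see \cite[Thm.~1]{B1}.
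Therefore
\begin{equation}\label{eq.sphere}
\RR_\gamma(\Sn,\Lambda)=2N\sum_{k\ge0}\binom{k+n-1}{k}\Big(\Lambda-\frac n2-k\Big)_+^\gamma .
\end{equation}
In particular, $\RR_2(\Sn,\Lambda)$ vanishes for $\Lambda\le\frac n2$ and is asymptotic to $\frac{4N}{(n+2)!}\Lambda^{n+2}$ as $\Lambda\to\infty$.
So neither the threshold nor the constant in \eqref{eq.Weyl} can be improved.
\end{example}

\begin{remark}\label{rem.mix}
Let $\nu$ be a positive measure on $(0,\infty)$ and $g(x)=\int(\Lambda-x)_+^\gamma\,d\nu(\Lambda)$.
Integrating \eqref{eq.main} with $R=1$ gives
\[
\sum_jg(\ell_j(M))\ge|d|\sum_jg(\ell_j(\Sn)).
\]
If the right-hand side is finite and $\nu((\frac n2,\infty))>0$, then equality holds only if $f$ is an isometry.
The choice $d\nu=(\Lambda_0-\Lambda)_+^{\gamma'-\gamma-1}d\Lambda$ shows that if \eqref{eq.main} holds at all levels for one order $\gamma$, then it does so for every $\gamma'>\gamma$.
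This is the argument of Aizenman and Lieb \cite{AL}.
\end{remark}

\section{Applications of the main theorem}\label{sec.appl}

In this section $M$, $f$, $d$ and $R$ are as in the main theorem.

\subsection{Higher eigenvalues}

\begin{theorem}
For every $k\ge1$ we have
\[
R\cdot\ell_k(M)\le\frac n2+1+\bigg(\frac{(n+2)!\,(k-1)}{4N|d|}\bigg)^{1/n}.
\]
\end{theorem}

\begin{proof}
Let $R=1$ and denote the last summand by $b$.
For $\Lambda=\ell_k$ the left-hand side of \eqref{eq.Weyl} is at most $(k-1)\ell_k^2$.
Hence
$\ell_k-\frac n2\le(b^n\ell_k^2)^{1/(n+2)}\le\frac n{n+2}b+\frac2{n+2}\ell_k$,
which is the claim.
\end{proof}

The coefficient of $k^{1/n}$ exceeds the one in Weyl's law for the sphere only by the factor $\binom{n+2}2^{1/n}$, which tends to $1$ as $n\to\infty$.

\subsection{Poisson traces, zeta functions and heat traces}

\begin{theorem}\label{thm.traces}
Let $R=1$. There is a constant $t_n$, depending only on $n$, such that
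\begin{align}
\tr e^{-t|\D|}&\ge|d|\,\tr e^{-t|\D_{\Sn}|}=\frac{2N|d|}{(2\sinh(t/2))^n}&&\text{for all }t>0,\label{eq.Poisson}\\
\tr|\D|^{-s}&\ge|d|\,\tr|\D_{\Sn}|^{-s}&&\text{for all $s>n$, if }\ker\D=0,\notag\\
\tr e^{-t\D^2}&\ge|d|\,\tr e^{-t\D_{\Sn}^2}&&\text{for all }t\ge t_n.\notag
\end{align}
In each case, equality for one value of the parameter holds if and only if $f$ is an isometry.
\end{theorem}

\begin{proof}
We apply Remark~\ref{rem.mix} with $\gamma=n+4$.
The densities $e^{-t\Lambda}$ and $\Lambda^{-s-\gamma-1}$ produce positive multiples of $e^{-tx}$ and $x^{-s}$.
The closed form in \eqref{eq.Poisson} follows from Example~\ref{ex.sphere}.

For $g(x)=e^{-tx^2}$ and $x\ge0$, Taylor's formula gives $g(x)=\int_0^\infty(\Lambda-x)_+^\gamma w(\Lambda)\,d\Lambda$ with $w=(-1)^{\gamma+1}g^{(\gamma+1)}/\gamma!$.
There is $x_0=x_0(n)>0$ such that $w>0$ on $[x_0/\sqrt t,\infty)$.
Assume $x_0/\sqrt t\le\frac n2$ and let $\tilde g$ be the same integral taken over $[\frac n2,\infty)$.
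Then $\tilde g=g$ on $[\frac n2,\infty)$ and $\tilde g\le g$ on $[x_0/\sqrt t,\infty)$.
On $[0,x_0/\sqrt t]$ we have $g\ge e^{-x_0^2}$ and $\tilde g\le\tilde g(0)$, and $\tilde g(0)\to0$ as $t\to\infty$.
So for $t\ge t_n$ we have $\tilde g\le g$ on $[0,\infty)$, with equality on the spectrum of $|\D_{\Sn}|$.
Now apply Remark~\ref{rem.mix} to $\tilde g$.
\end{proof}

\subsection{Scalar curvature}
The next inequality involves only the Laplacian $\Delta\ge0$ on functions.

\begin{theorem}
Let $R=1$ and assume that $P_M=\Delta+\frac14(\scal-n+1)$ is a nonnegative operator.
Then
\[
\tr e^{-t\sqrt{P_M}}\ge|d|\,\tr e^{-t\sqrt{P_{\Sn}}}=|d|\,\frac{2\cosh(t/2)}{(2\sinh(t/2))^n}
\]
for all $t>0$. Equality for one $t$ holds if and only if $f$ is an isometry.
\end{theorem}

\begin{proof}
The closed form holds because $\sqrt{P_{\Sn}}=k+\frac{n-1}2$ on spherical harmonics of degree $k$.
For the metric connections $\nabla^\pm_X=\nabla_X\pm\frac12X\cdot$, Friedrich's formula \cite{F} reads
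$(\D\mp\frac12)^2=(\nabla^\pm)^*\nabla^\pm+\frac14(\scal-n+1)$.
Semigroup domination \cite{HSU} gives $\tr e^{-\tau(\D\mp1/2)^2}\le N\tr e^{-\tau P_M}$ for all $\tau>0$.
Since $e^{-t\sqrt x}$ is a positive mixture of the functions $e^{-\tau x}$, we get $\tr e^{-t|\D\mp1/2|}\le N\tr e^{-t\sqrt{P_M}}$.
The Lichnerowicz formula and Kato's inequality show $\D^2\ge\frac{n-1}4$, hence $|\D|\ge\frac12$.
Adding the estimates for both signs therefore yields $\cosh(t/2)\tr e^{-t|\D|}\le N\tr e^{-t\sqrt{P_M}}$.
Theorem~\ref{thm.traces} finishes the proof.
\end{proof}

The limit $t\to\infty$ is the known bound $\lambda_1(\Delta+\frac14\scal)\le\frac14n(n-1)$, a spectral form of Llarull's inequality, see \cite{G2}.

\section{Trace inequalities}\label{sec.trace}

This section is independent of the geometry.
A \emph{contraction} is an operator of norm at most $1$.

\begin{lemma}\label{lem.convex}
Let $A_1,\dots,A_k$ be Hermitian $q\times q$ matrices with spectral decompositions $A_i=\sum_aaP^i_a$, and let $X_1,\dots,X_k$ be contractions of $\C^q$.
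Then
\[
\Big|\sum_{a_1,\dots,a_k}(a_1+\dots+a_k)_+\,\tr\big(P^1_{a_1}X_1\cdots P^k_{a_k}X_k\big)\Big|\le\sum_i\tr (A_i)_+ .
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $b$.
For $z,w\in\C$ with $|w|<1$ put
\[
U(z)=e^{-izA_1}X_1\cdots e^{-izA_k}X_k,\qquad
p_w(z)=\det(1-wU(z))=\sum_{j=0}^q(-w)^j\tr\Ext^jU(z).
\]
There are finitely supported complex measures $\mu_j$ on $\R$ with $\tr (U(z)^j)=\int e^{-iz\xi}\,d\mu_j(\xi)$.
We have to show $|\int\xi_+\,d\mu_1|\le b$.

For $z=x+iy$ with $y\ge0$ we have $\|\Ext^je^{-izA_i}\|\le e^{y\tr(A_i)_+}$ and hence $|p_w(z)|\le2^qe^{by}$.
So $e^{ibz}p_w(z)$ is a bounded holomorphic function on the upper half-plane.
The logarithm of its modulus is therefore at most the Poisson integral of its boundary values:
\begin{equation}\label{eq.Jensen}
\log|p_w(iy)|-by\le\frac1\pi\int_\R\frac{y}{x^2+y^2}\log|p_w(x)|\,dx\qquad(y>0).
\end{equation}
Let $|w|<\rho_y:=\exp(-y\sum_i\|A_i\|)$.
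Then the series $\log|p_w|=-\re\sum_{j\ge1}\frac{w^j}j\tr (U^j)$ converges at $iy$ and uniformly on $\R$.
The Poisson integral of $e^{-ix\xi}$ is $e^{-y|\xi|}$, and $e^{y\xi}-e^{-y|\xi|}=2\sinh(y\xi_+)$.
Thus \eqref{eq.Jensen} says that the holomorphic function
\[
h(w)=-\sum_{j\ge1}\frac{w^j}j\int2\sinh(y\xi_+)\,d\mu_j(\xi)
\]
satisfies $\re h\le by$ on the disc $|w|<\rho_y$.
Since $h(0)=0$, Carath\'eodory's inequality gives $|h'(0)|\le2by/\rho_y$.
Divide by $2y$ and let $y\searrow0$.
\end{proof}

\begin{lemma}\label{lem.mixed}
Let $K$ be a Hermitian matrix, let $X_1,\dots,X_m$ be Hermitian contractions and let $G$ be a contraction.
For $z\in\R^m$ put $K_z=K+\sum_az_aX_a$.
Let $\psi(x)=(E-x)_+^\gamma$ with $E\in\R$ and $\gamma\ge m+1$, and put $\phi=(-1)^m\psi^{(m)}$.
Then
\[
\big|\partial_{z_1}\cdots\partial_{z_m}\tr\big(G\psi(K_z)\big)\big|\le\tr\phi(K_z).
\]
\end{lemma}

\begin{proof}
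Since $\psi$ is $C^m$, so is $z\mapsto\psi(K_z)$.
Let $K_z=\sum_hhP_h$ be the spectral decomposition.
The Daletskii--Krein formula (see \cite[Sec.~2.3]{Hi}) expresses the derivative in question as
\[
\sum_{\pi\in S_m}\ \sum_{h_0,\dots,h_m}\psi[h_0,\dots,h_m]\,\tr\big(P_{h_0}X_{\pi(1)}P_{h_1}\cdots X_{\pi(m)}P_{h_m}G\big).
\]
The divided difference is $\psi[h_0,\dots,h_m]=(-1)^m\int\phi(\sum_is_ih_i)\,ds$.
Here we integrate over the simplex $\{s_i>0,\ \sum_i s_i=1\}$ with total mass $1/m!$.
So it suffices to show, for fixed $\pi$ and $s$, that
\[
\Big|\sum_{h_0,\dots,h_m}\phi\Big(\sum_is_ih_i\Big)\tr\big(P_{h_0}X_{\pi(1)}\cdots P_{h_m}G\big)\Big|\le\tr\phi(K_z).
\]
With $(E'-x)_+$ in place of $\phi(x)$, this is Lemma~\ref{lem.convex} for $A_i=s_i(E'-K_z)$.
Since $\gamma-m\ge1$, the function $\phi$ is an integral of such functions against a positive measure in $E'$.
\end{proof}

\begin{lemma}\label{lem.wave}
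Let $K$ be a selfadjoint operator which is bounded below and has compact resolvent, and let $X$ be a selfadjoint contraction.
Let $\phi(x)=c\,(E-x)_+^\beta$ with $c>0$ and $\beta\ge3$, and let $z>0$.
Then
\begin{equation}\label{eq.wave}
\tr\phi(K+zX)+\tr\phi(K-zX)\le\tr\phi(K+z)+\tr\phi(K-z).
\end{equation}
Suppose that equality holds and that $E'\in[E-z,E+z]$ is not an eigenvalue of $K$.
Then $X$ maps the spectral subspace of $K$ for $(-\infty,E')$ isometrically into itself.
\end{lemma}

\begin{proof}
By \cite[Thm.~VII.3.9]{K}, the operator $K+\zeta X$ has an orthonormal eigenbasis $v_i$ with eigenvalues $h_i$, all real analytic in $\zeta\in\R$.
Put $X_{ij}=(Xv_i,v_j)$.
Differentiating the eigenvalue equation gives $X_{ij}=h_i'\delta_{ij}+(h_i-h_j)(v_i',v_j)$.
Hence $h_i'=X_{ii}$, we have $X_{ij}=0$ if $i\ne j$ and $h_i=h_j$, and
\[
h_i''=2\re(Xv_i,v_i')=2\sum_{j:\,h_j\ne h_i}\frac{|X_{ij}|^2}{h_i-h_j}.
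\]
Since $|h_i'|\le1$, the sum $u(\zeta,y)=\sum_i\phi(h_i(\zeta)+y)$ is locally finite and defines a $C^2$-function.
As $\phi''$ is convex and nonnegative,
\begin{align}
u_{\zeta\zeta}&=\sum_{i,j}|X_{ij}|^2\int_0^1\phi''\big(y+sh_i+(1-s)h_j\big)\,ds\notag\\
&\le\sum_{i,j}|X_{ij}|^2\,\frac{\phi''(y+h_i)+\phi''(y+h_j)}2
=\sum_i\|Xv_i\|^2\phi''(y+h_i)\le u_{yy}.\label{eq.subsol}
\end{align}
Now \eqref{eq.wave} follows from d'Alembert's formula
\[
u(z,0)+u(-z,0)-u(0,z)-u(0,-z)=\frac12\iint_{|\zeta|+|y|\le z}(u_{\zeta\zeta}-u_{yy})\,d\zeta\,dy .
\]
In the case of equality, both inequalities in \eqref{eq.subsol} are equalities at $(\zeta,y)=(0,E-E')$.
There $\phi''(y+x)$ is a positive multiple of $(E'-x)_+^{\beta-2}$, which is not affine on any neighborhood of $E'$.
So the first equality gives $X_{ij}=0$ whenever $h_i<E'<h_j$.
The second gives $\|Xv_i\|=1$, that is, $X^2v_i=v_i$, whenever $h_i<E'$.
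\end{proof}

\section{An oscillator on the double cone}\label{sec.cone}

From now on $m=n+1$.
We work in the Hilbert space $\KK=L^2(\R)\otimes\C^2\otimes L^2(M;\Sigma M)$.
The variable in $\R$ is called $r$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices acting on $\C^2$.
On $\{r\ne0\}\subset\R\times M$ consider the elliptic operator
\[
\DD=-i\sigma_2\partial_r-\sigma_1\frac{\D}r=\begin{pmatrix}0&-\partial_r-\D/r\\ \partial_r-\D/r&0\end{pmatrix}.
\]
This is the usual normal form of a Dirac operator on a cone, cf.\ \cite{Ch}.
Allowing both signs of $r$ lets us treat harmonic spinors and both parities of $n$ in a uniform way.

We specify a selfadjoint extension.
For $\lambda\in\R$ let $Q_\lambda=\partial_r-\lambda/r$ act in $L^2(\R)$ with
\begin{itemize}
\item its maximal domain on $\R\setminus\{0\}$ if $\lambda>0$,
\item its minimal domain, the graph closure of $C_c^\infty(\R\setminus\{0\})$, if $\lambda<0$,
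\item the domain $H^1(\R)$ if $\lambda=0$.
\end{itemize}
Then $Q_\lambda^*=-Q_{-\lambda}$.
We decompose $\KK$ along an orthonormal eigenbasis of $\D$ and define $\DD$ as the direct sum of the selfadjoint operators $\left(\begin{smallmatrix}0&Q_\lambda^*\\Q_\lambda&0\end{smallmatrix}\right)$, where $\lambda$ runs through the eigenvalues of $\D$.
Let $H=\frac12(\DD^2+r^2)$ be the operator associated with the closed form $\frac12(\|\DD u\|^2+\|ru\|^2)$ on $\QQ=\dom\DD\cap\dom r$.

\begin{lemma}\label{lem.spectrum}
The operator $H$ has an orthonormal eigenbasis consisting of sections $\rho(r)\otimes\Phi$, where $\Phi$ is an eigenspinor of $\D$ and $\rho\colon\R\to\C^2$ is bounded, rapidly decreasing and smooth for $r\ne0$.
The eigenvalues are the numbers $\ell_j(M)+\frac12+k$ with $j\ge1$ and $k\ge0$, each pair $(j,k)$ being counted twice.
\end{lemma}

\begin{proof}
On the summand belonging to $\lambda$ we have $\DD^2=Q_\lambda^*Q_\lambda\oplus Q_{-\lambda}^*Q_{-\lambda}$, and $Q_\lambda^*Q_\lambda$ acts as $-\partial_r^2+\lambda(\lambda-1)r^{-2}$.
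For $\lambda=0$ we obtain two copies of the standard harmonic oscillator, with eigenvalues $\frac12+k$.

Put $\alpha(\lambda)=\lambda$ for $\lambda>0$ and $\alpha(\lambda)=1-\lambda$ for $\lambda<0$.
Let $\mathscr E_\lambda$ be spanned by the functions which equal $|r|^{\alpha(\lambda)+2k}e^{-r^2/2}$, $k\ge0$, on one half-line and vanish on the other.
Then $\mathscr E_\lambda\subset\dom Q_\lambda$; for $\lambda<0$ this is seen by cutting off near $0$.
Differentiation shows $Q_\lambda\mathscr E_\lambda\subset\mathscr E_{-\lambda}$, so $\mathscr E_\lambda\subset\dom Q_\lambda^*Q_\lambda$.
On each half-line the Laguerre functions $|r|^\alpha L_k^{(\alpha-1/2)}(r^2)e^{-r^2/2}\in\mathscr E_\lambda$, with $\alpha=\alpha(\lambda)$, form a complete orthogonal system.
They are eigenfunctions of $\frac12(Q_\lambda^*Q_\lambda+r^2)$ with eigenvalues $\alpha+\frac12+2k$.
The claim follows because $\{\alpha(\lambda),\alpha(-\lambda)\}=\{|\lambda|,|\lambda|+1\}$ and there are two half-lines.
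\end{proof}

For $v=(s,X)\in\R\oplus T_xM$ put $c(v)=s\sigma_1+i\sigma_2X\cdot$, where the dot is Clifford multiplication with $X\cdot X\cdot=-|X|^2$.
Then $c(v)$ is selfadjoint, anticommutes with $\sigma_3$ and satisfies $c(v)^2=|v|^2$.
Let $\kappa=c(v_1)\cdots c(v_m)$ for a positively oriented orthonormal basis $(v_i)$ of $\R\oplus T_xM$.
Up to a constant of modulus one, $\kappa$ equals $\sigma_3$ if $n$ is odd, and $\sigma_1$ times the chirality operator of $M$ if $n$ is even.
The chirality operator exchanges the eigenspaces of $\D$ for $\lambda$ and $-\lambda$.
So in both cases $\kappa$ preserves $\dom\DD$, and
\[
\kappa\DD=-\DD\kappa,\qquad\kappa\sigma_3=(-1)^m\sigma_3\kappa,\qquad\kappa\, c(v)=(-1)^{m-1}c(v)\kappa .
\]

For $w\in\R^m$ let $\Gamma(w)=w\wedge+\,\iota_w$ act on the exterior algebra $\Ext\C^m$.
It is selfadjoint with $\Gamma(w)^2=|w|^2$.
Write $\Gamma_a=\Gamma(\mathbf e_a)$ for the standard basis $(\mathbf e_a)$ of $\R^m$.
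The operators $c(v_a)\otimes\Gamma_a$ are commuting selfadjoint involutions.
Hence so is their product
\[
G=\kappa\otimes\Gamma_1\cdots\Gamma_m ,
\]
which we use as a grading of $\KK\otimes\Ext\C^m$.

Let $f=(f^1,\dots,f^m)\colon M\to\Sn\subset\R^m$ be Lipschitz.
At points of differentiability define
\[
L_x\colon\R\oplus T_xM\to\R^m,\qquad L_x(s,X)=sf(x)+d_xf(X).
\]
The singular values of $L_x$ are $1$ and those of $d_xf$, and $\det L_x=\det d_xf$.
Put
\[
C_a=c(L^*\mathbf e_a)=c(f^a,\nabla f^a),\qquad X_a=C_a\otimes\Gamma_a,\qquad Z=X_1+\dots+X_m .
\]
These operators are bounded and selfadjoint, and $[\DD,rf^a]=-\sigma_3C_a$ on $\{r\neq0\}$.
The grading $G$ commutes with $H$ and the $X_a$, and it anticommutes with $\DD$ and the $\sigma_3\Gamma_a$.

\begin{lemma}\label{lem.Callias}
For $T>0$ and $p\in\R^m$ the operator $B=\DD+T\sigma_3\Gamma(rf-p)$ with domain $\QQ\otimes\Ext\C^m$ is selfadjoint with compact resolvent, and
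\begin{equation}\label{eq.square}
\|Bu\|^2=\|\DD u\|^2+T^2\big\||rf-p|\,u\big\|^2+T(Zu,u).
\end{equation}
\end{lemma}

\begin{proof}
Let $u,v$ belong to the eigenbasis in Lemma~\ref{lem.spectrum} and put $F^a=rf^a-p^a$.
We claim that
\[
(F^au,\DD v)-(\DD u,F^av)=-(\sigma_3C_au,v).
\]
The constant $p^a$ does not contribute because $\DD$ is symmetric.
For $rf^a$ we integrate by parts over $\{|r|\ge\eps\}$; the boundary terms are $O(\eps)$ since $u$ and $v$ are bounded.
The span of the eigenbasis is dense in $\QQ$ for the form norm, so the identity holds for all $u,v\in\QQ$.
We tensor with $\Ext\C^m$, insert $v=\sigma_3\Gamma_au$ and sum over $a$.
This gives $2\re(\DD u,\sigma_3\Gamma(rf-p)u)=(Zu,u)$ and hence \eqref{eq.square}.

By \eqref{eq.square}, the graph norm of the symmetric operator $B$ is equivalent to the form norm of $H$.
So $B$ is closed and its domain is compactly embedded.
Let $v\in\dom B^*$ and put $\chi_k(r)=\chi(r/k)$, where $\chi\in C_c^\infty(\R)$ is real and equals $1$ near $0$.
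Multiplication by $\chi_k$ maps $\dom\DD$ to $\QQ$, and $[\DD,\chi_k]=-i\sigma_2\chi_k'$.
Thus $u\mapsto(\DD u,\chi_kv)$ is $L^2$-bounded on $\dom\DD$.
It follows that $\chi_kv\in\dom B$ and $B\chi_kv=\chi_kB^*v-i\sigma_2\chi_k'v\to B^*v$.
Since $B$ is closed, $v\in\dom B$.
\end{proof}

\begin{lemma}\label{lem.index}
The index $\ind B=\tr(G|_{\ker B})$ equals $(-1)^m\,4N\deg f$.
\end{lemma}

\begin{proof}
We localize as in Witten's work \cite{W}.
As a bounded operator on its domain, $B$ depends continuously on $T$, on $p$ and, with respect to the uniform norm, on $f$.
So we may assume that $f$ is smooth, that $\pm p\in\Sn$ are regular values and that $T$ is large.
Write $B=B_T$.
The zeros of $rf-p$ are the finitely many points $\xi=(\pm1,x)$ with $f(x)=\pm p$.

\emph{The local models.}
With each zero we associate the operator
\[
B_{\xi,T}=\sigma_3\sum_a\big(-C_a(x)\partial_{y_a}+Ty_a\Gamma_a\big)
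\quad\text{in }L^2(\R^m;\C^2\otimes\Sigma_xM\otimes\Ext\C^m).
\]
By scaling, it is unitarily equivalent to $\sqrt T\,B_{\xi,1}$.
Choose orthonormal bases with $L_x^*w_i=\mu_iv_i$ and $\mu_i>0$, where $(w_i)$ is positively oriented.
In the linear coordinates given by $(w_i)$,
\begin{equation}\label{eq.model}
B_{\xi,T}^2=\sum_i\big(-\mu_i^2\partial_{y_i}^2+T^2y_i^2+T\mu_i\tau_i\big),\qquad\tau_i=c(v_i)\otimes\Gamma(w_i).
\end{equation}
The kernel consists of a Gaussian times the joint $(-1)$-eigenspace of the commuting involutions $\tau_i$.
The operator $\sigma_3\Gamma(w_i)$ anticommutes with $\tau_i$ and commutes with $\tau_j$ for $j\ne i$.
So all $2^m$ joint eigenspaces have the same dimension, namely $2N$.
Since $G=\sgn(\det d_xf)\,\tau_1\cdots\tau_m$, we get $\ind B_{\xi,T}=(-1)^m\,2N\sgn(\det d_xf)$.
Summing over the preimages of $p$ and of $-p$, we see that $B_T'=\bigoplus_\xi B_{\xi,T}$ has index $(-1)^m\,4N\deg f$.

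\emph{Comparison with the models.}
Near $\xi$ we use $y=rf-p$ as coordinates, trivialize $\Sigma M$ by an oriented orthonormal frame and absorb the square root of the volume density into the sections.
Then $G$ is constant, and $B_T-B_{\xi,T}$ is a first order operator, independent of $T$, whose leading coefficients vanish at $y=0$.
By \eqref{eq.model} we have $\|\nabla u\|\le C(\|B_{\xi,T}u\|+\sqrt T\|u\|)$.
Hence, for $u$ supported in a small ball $\{|y|<\eps\}$,
\begin{equation}\label{eq.freeze}
\|(B_T-B_{\xi,T})u\|\le C\eps\|B_{\xi,T}u\|+C(\eps\sqrt T+1)\|u\|,
\end{equation}
with $C$ independent of $\eps$ and $T$.
We take these balls disjoint from each other and from $\{r=0\}$.
Choose smooth functions with $\chi_0^2+\sum_\xi\chi_\xi^2=1$, where $\chi_\xi$ is supported in the ball about $\xi$ and equals $1$ near $\xi$.
They preserve $\dom B_T$ by interior elliptic regularity.
The product rule and \eqref{eq.square} give
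\[
\|B_T\chi_0u\|^2+\sum_\xi\|B_T\chi_\xi u\|^2\le\|B_Tu\|^2+C_\eps\|u\|^2,\qquad
\|B_T\chi_0u\|^2\ge(c_\eps T^2-CT)\|\chi_0u\|^2
\]
with $c_\eps>0$.
The analogous estimates hold for $B_T'$.

Fix $a>0$.
If $\|u\|=1$ and $\|B_Tu\|\le a\sqrt T$, it follows that $\|\chi_0u\|^2=O(1/T)$.
By \eqref{eq.freeze}, the section $u'=(\chi_\xi u)_\xi$ then satisfies
\[
\|u'\|=1+o(1),\qquad\|B_T'u'\|\le\big(a+C'(1+a)\eps+o(1)\big)\sqrt T\qquad(T\to\infty),
\]
uniformly in $u$.
The same holds for the map $(u_\xi)_\xi\mapsto\sum_\xi\chi_\xi u_\xi$ in the opposite direction.
Both maps commute with $G$.
We apply the min-max principle and let first $T\to\infty$ and then $\eps\to0$.
This shows that, on each eigenspace of $G$ and for each $k$, the $k$-th eigenvalue of $T^{-1}B_T^2$ converges to that of $(B_1')^2$.

Let $\eta>0$ be smaller than all positive eigenvalues of $(B_1')^2$.
For large $T$, the trace of $G$ on the spectral subspace of $B_T^2$ for $[0,\eta T]$ is then $\ind B_1'$.
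This trace also equals $\ind B_T$, because $B_T$ anticommutes with $G$.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

We normalize $R=1$ and abbreviate $\ell_j=\ell_j(M)$.
Since $f$ is $1$-Lipschitz, we have $\|L_x\|\le1$, so $X_1,\dots,X_m$ are contractions.
For $z$ in the cube $W=[-\frac12,\frac12]^m$ consider the operator
\[
H_z=H+\sum_az_aX_a\quad\text{in }\KK\otimes\Ext\C^m .
\]
All traces in this section are taken over this space or its subspaces.

\subsection{An upper bound for the index}
Let $\psi(x)=\psi_E(x)=(E-x)_+^\gamma$ with $E\in\R$ and $\gamma\ge m+1$, and let $\phi=(-1)^m\psi^{(m)}$.
We claim that
\begin{equation}\label{eq.key}
2^m\cdot4N|d|\,\psi(0)\le\int_W\tr\phi(H_z)\,dz .
\end{equation}
Take $T=1$ and $p=0$ in Lemma~\ref{lem.Callias}.
Then $\frac12B^2=H_{z^*}$ for the vertex $z^*=(\frac12,\dots,\frac12)$.
The trace of $G$ vanishes on the eigenspaces of $B^2$ with positive eigenvalue.
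So Lemma~\ref{lem.index} gives
\[
\big|\tr\big(G\psi(H_{z^*})\big)\big|=4N|d|\,\psi(0).
\]

Let $H^{(k)}_z$ be the compression of $H_z$ to the finite-dimensional spectral subspace of $H$ for $[0,k]$, and put $u_k(z)=\tr(G\psi(H_z^{(k)}))$.
The reflection of $\R^m$ in the $a$-th coordinate induces a unitary operator on $\Ext\C^m$.
Conjugation by it changes the signs of $X_a$ and $G$, and it fixes $H$ and all other $X_b$.
Hence $u_k$ is odd in each variable.
Together with Lemma~\ref{lem.mixed}, this yields
\[
2^m|u_k(z^*)|=\Big|\int_W\partial_{z_1}\cdots\partial_{z_m}u_k\,dz\Big|\le\int_W\tr\phi(H_z^{(k)})\,dz\le\int_W\tr\phi(H_z)\,dz .
\]
The last step uses the min-max principle and the fact that $\phi$ is nonnegative and nonincreasing.
The union of the spectral subspaces is a form core for $H_{z^*}$.
So on each eigenspace of $G$ the eigenvalues of $H^{(k)}_{z^*}$ decrease to those of $H_{z^*}$ as $k\to\infty$.
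Only finitely many of the latter lie below $E$.
Therefore $u_k(z^*)\to\tr(G\psi(H_{z^*}))$, and \eqref{eq.key} follows.

\subsection{Proof of the comparison with the sphere}\label{subsec.compare}
Let $\gamma\ge n+4=m+3$.
Then $\phi$ is admissible in Lemma~\ref{lem.wave}.
The cube is symmetric in each variable.
So by Lemma~\ref{lem.wave}, the integral in \eqref{eq.key} does not decrease when we replace $X_1,\dots,X_m$ by the identity, one after the other and in any order:
\begin{equation}\label{eq.replace}
\int_W\tr\phi(H_z)\,dz\le\int_W\tr\phi(H+z_1+\dots+z_m)\,dz=\tr(\delta^m\psi)(H).
\end{equation}
Here $\delta\psi(x)=\psi(x-\frac12)-\psi(x+\frac12)$.
By Lemma~\ref{lem.spectrum} and telescoping,
\[
\tr(\delta^m\psi)(H)=2^{m+1}\sum_j\sum_{k\ge0}\delta^m\psi\big(\ell_j+\tfrac12+k\big)=2^{m+1}\sum_j\delta^n\psi(\ell_j).
\]
With \eqref{eq.key} we obtain
\begin{equation}\label{eq.difference}
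\sum_j\delta^n\psi_E(\ell_j)\ge2N|d|\,E_+^\gamma\qquad\text{for all }E\in\R .
\end{equation}
Let $S^a\psi(x)=\psi(x+a)$, so that $S^a\psi_E=\psi_{E-a}$ and $\delta^n=S^{-n/2}(1-S)^n$.
The binomial series for $(1-S)^{-n}$ gives the locally finite expansion
\[
\psi_\Lambda=\sum_{k\ge0}\binom{k+n-1}k\,\delta^n\psi_{\Lambda-n/2-k}.
\]
We apply \eqref{eq.difference} to each term and compare with \eqref{eq.sphere}.
This proves \eqref{eq.main}.

\subsection{Proof of the estimate of order two}
Let $\gamma=m+1=n+2$ and $E=\Lambda-\frac n2$.
Then $\phi(x)=(n+2)!\,(E-x)_+$.
On $W$ we have $H_z\ge H-|z_1|-|z_2|-\frac{n-1}2$.
So \eqref{eq.key} and Lemma~\ref{lem.spectrum} give
\[
\frac{4N|d|}{(n+2)!}E_+^{n+2}\le2\sum_j\sum_{k\ge0}\int_W\big(\Lambda-\ell_j-k-1+|z_1|+|z_2|\big)_+\,dz .
\]
By convexity and symmetry, the integral does not decrease if $|z_1|+|z_2|$ is replaced by $2|z_1|$.
The variable $k+1-2|z_1|$ is uniformly distributed in $[k,k+1]$.
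Hence the right-hand side is at most
\[
2\sum_j\int_0^\infty(\Lambda-\ell_j-y)_+\,dy=\sum_j(\Lambda-\ell_j)_+^2 .
\]
This proves \eqref{eq.Weyl}.

\subsection{The equality case}
If $f$ is an isometry, equality holds in \eqref{eq.main} because $\Sn$ has only one spin structure.

Conversely, assume equality for some $\Lambda>\frac n2$ and $\gamma\ge n+4$.
Then \eqref{eq.difference} and \eqref{eq.replace} are equalities for $E=\Lambda-\frac n2$.
Fix $a$ and let $X_a$ be the last operator to be replaced in Section~\ref{subsec.compare}.
In that step Lemma~\ref{lem.wave} is applied to $K=H+\sum_{b\ne a}z_b$.
By continuity in $z\in W$, we have equality in \eqref{eq.wave} for $K=H-\frac n2$, $X=X_a$ and $z=\frac12$.

We know from \eqref{eq.main} that $\ell_1\le\frac n2$.
So the lowest eigenvalue $\ell_1+\frac12$ of $H$ is smaller than $\Lambda+\frac12$.
Choose $\Lambda'\in[\Lambda-\frac12,\Lambda+\frac12]$ with $\Lambda'>\ell_1+\frac12$ which is not an eigenvalue of $H$.
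Let $\VV\subset\KK$ be the spectral subspace of $H$ for $(-\infty,\Lambda')$.
By Lemma~\ref{lem.wave}, every $C_a$ maps $\VV$ isometrically into itself.
By Lemma~\ref{lem.spectrum}, the elements of $\VV$ are smooth for $r\ne0$, and $\VV$ contains a section $u=\rho\otimes\Phi\ne0$ with an eigenspinor $\Phi$.
The zero set of $\Phi$ has Hausdorff dimension at most $n-2$ by \cite{B2}.
Its complement therefore has full measure and is connected.

From $\|C_au\|=\|u\|$ and $C_a^2=|L^*\mathbf e_a|^2\le1$ we get $|L^*\mathbf e_a|=1$ almost everywhere, for all $a$.
The $m$ singular values of $L$ are at most $1$ and their squares sum to $m$.
So $L$ and $df$ are linear isometries almost everywhere.
Consequently $C_1\cdots C_m=J\kappa$, where $J=\det df$ takes the values $\pm1$.
Since $\kappa$ preserves $\VV$, we have $Ju\in\VV$.
Thus $J\Phi$ agrees almost everywhere with a smooth spinor.
It follows that $J$ agrees almost everywhere with a continuous function on the connected set $\{\Phi\ne0\}$, hence with a constant.

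By \cite[Thm.~1]{KMS}, a Lipschitz map between oriented Riemannian manifolds whose differential is almost everywhere an orientation preserving isometry is a smooth local isometry.
We apply this to $f$, after reversing the orientation of $\Sn$ if necessary.
So $f$ is a Riemannian covering of the simply connected manifold $\Sn$, that is, an isometry.
\hfill\qed

\section{Failure of the comparison for small orders}\label{sec.counter}

Let $g_0$ be the metric of $\Sn$.
If $g\ge g_0$, then the identity $(S^n,g)\to\Sn$ is $1$-Lipschitz of degree one.

\begin{theorem}\label{thm.counter}
For every $n\ge2$ there are a smooth metric $g\ge g_0$ on $S^n$ and an index $k$ with $\ell_k(g)>\ell_k(g_0)$.
For $n\ge4$ one can moreover achieve
\[
\ell_1(g)+\dots+\ell_{2N}(g)>\ell_1(g_0)+\dots+\ell_{2N}(g_0),
\]
and that for each $\gamma\in[0,1]$ inequality \eqref{eq.main} fails at some level $\Lambda$.
\end{theorem}

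For $n\ge3$ we use small, rapidly rotating deformations of the metric.
Rotating deformations of the flat $3$-torus were used to produce spectral asymmetry in \cite{DLV}.
In this section $\D$ is the Dirac operator of $g_0$.

\begin{lemma}\label{lem.osc}
Let $e_1,e_2,e_3$ be orthonormal vector fields on an open set $O\subset\Sn$, where $e_1=\nabla y/|\nabla y|$ for a smooth function $y$ without critical points.
Let $a\in C_c^\infty(O;\R)$.
Then there are smooth metrics $g_k$, converging uniformly to $g_0$, such that for each $j$ the number $\ell_j(g_k)$ converges to the $j$-th eigenvalue of $|\D+a^2e_1\cdot e_2\cdot e_3\cdot|$.
\end{lemma}

\begin{proof}
Extend the fields locally to an orthonormal frame with dual coframe $(\theta^i)$.
In the corresponding trivialization,
\begin{equation}\label{eq.frame}
\D=\sum_ie_i\cdot\big(\partial_{e_i}+\tfrac12\diver e_i\big)-\tfrac14\Big(\sum_i\theta^i\wedge d\theta^i\Big)\cdot{}.
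\end{equation}
Put
\[
b=a\sqrt{\frac2{k|\nabla y|}},\qquad Y=\begin{pmatrix}\cos ky&\sin ky\\ \sin ky&-\cos ky\end{pmatrix},\qquad A=\cosh b+Y\sinh b .
\]
Let $(\tilde\theta^i)$ be obtained by applying $A$ to the pair $(\theta^2,\theta^3)$ and keeping the other $\theta^i$.
Then $g_k=\sum_i(\tilde\theta^i)^2$ extends by $g_0$ to a smooth metric on $S^n$, and $g_k\to g_0$ uniformly.
Since $\det A=1$, the volume form is unchanged.
Matching the two frames identifies the spinor bundles as in \cite{BG}, and hence the $L^2$-spaces.

The dual frame satisfies $\tilde e_i\to e_i$ uniformly.
Since $e_2$ and $e_3$ annihilate $y$, also $\diver\tilde e_i\to\diver e_i$ uniformly.
Derivatives of $A$ enter $\sum_i\tilde\theta^i\wedge d\tilde\theta^i$ only through the term $-\sum_{j,l\in\{2,3\}}(A\,dA)_{jl}\wedge\theta^j\wedge\theta^l$.
The antisymmetric part of $A\,dA$ is $\sinh^2(b)\,Y\,dY=k\sinh^2(b)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)dy$.
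Therefore, uniformly,
\[
\sum_i\tilde\theta^i\wedge d\tilde\theta^i\longrightarrow\sum_i\theta^i\wedge d\theta^i-4a^2\,\theta^1\wedge\theta^2\wedge\theta^3 .
\]
By \eqref{eq.frame}, the Dirac operators of $g_k$ converge to $\D+a^2e_1\cdot e_2\cdot e_3\cdot$ as bounded operators $H^1\to L^2$.
This implies norm resolvent convergence and hence convergence of the eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.counter}]
For $n\ge3$ write $x=(x',x'')\in\R^4\times\R^{n-3}$.
On $O=\{x\in\Sn:(x_3,x_4)\ne0\}$, which is connected and has full measure, put $y=x_1/|x'|$.
Let $e_1$ and $e_2$ be the unit vectors in the directions of $\nabla y$ and $x_3\mathbf e_4-x_4\mathbf e_3$.
Let $e_3$ be such that $x'/|x'|,e_1,e_2,e_3$ is an oriented orthonormal basis of $\R^4$.
Put
\[
V=|x'|\,e_1\cdot e_2\cdot e_3\cdot{},\qquad V_\chi=\chi^2V\quad\text{for }\chi\in C_c^\infty(O;[0,1]).
\]
The metrics in Lemma~\ref{lem.osc} satisfy $c_k^2g_k\ge g_0$ for suitable constants $c_k\to1$.
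So it suffices to prove the asserted strict inequalities for the operator $\D+\eps V_\chi$, with some $\chi$ and some $\eps>0$.

\emph{The case $n=3$.}
Here $V_\chi=\pm\chi^2$ is a scalar of fixed sign.
If $\chi\ne0$, the double eigenvalues $\frac32$ and $-\frac32$ move to first order in the same direction.
So $\ell_4>\frac32=\ell_4(g_0)$ for small $\eps$.

\emph{The case $n\ge4$.}
Let $\Pi_\lambda$ be the projection onto the eigenspace $E_\lambda$ of $\D$.
Each of the spaces $E_{\pm n/2}$ is spanned by $N$ pointwise orthonormal Killing spinors.
The fiberwise trace of $V_\chi$ vanishes because $e_1\cdot e_2\cdot e_3$ anticommutes with $e_4$.
Thus $\tr(\Pi_{\pm n/2}V_\chi)=0$.
By second order perturbation theory, the $2N$ smallest eigenvalues of $|\D+\eps V_\chi|$ have the sum
\[
Nn+\eps^2q(V_\chi)+O(\eps^3),\qquad
q(V_\chi)=\sum_\pm\sum_{\lambda\ne\pm n/2}\frac{\|\Pi_\lambda V_\chi\Pi_{\pm n/2}\|_{\mathrm{HS}}^2}{\frac n2\mp\lambda}.
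\]
The denominators have modulus at least $1$, so $q(V_\chi)\to q(V)$ as $\chi\nearrow1$ on $O$.
We show that $q(V)>0$.

Realize spinors on $\Sn$ as functions with values in the spinor module of $\R^{n+1}$.
For odd $n$ one restricts at the end to a half-spinor module, which is preserved by $\D$ and $V$.
Writing the Clifford product of $\R^{n+1}$ as juxtaposition, we have $X\cdot\Phi=xX\Phi$ and $\D=\frac n2+\sum_ixe_i\partial_{e_i}$.
Constant functions form $E_{n/2}$, linear functions lie in $E_{n/2+1}\oplus E_{-n/2}$, and multiplication by $x$ anticommutes with $\D$.
The element $\beta=\mathbf e_1\mathbf e_2\mathbf e_3\mathbf e_4$ anticommutes with $x'$ and commutes with $x''$.
Hence
\[
V=\pm\beta x'x=\mp\tfrac12(\beta+x\beta x).
\]
For constant $\Phi$ the function $\beta x\Phi$ is linear.
This shows $VE_{n/2}\subset E_{n/2}\oplus E_{-n/2-1}$.
As $x$ anticommutes with $V$, we also get $VE_{-n/2}\subset E_{-n/2}\oplus E_{n/2+1}$.
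So all nonzero terms in $q(V)$ have the denominator $n+1$.
Not all terms vanish: for $0\ne\Phi\in E_{n/2}$ the length $|V\Phi|=|x'||\Phi|$ is not constant, so $V\Phi\notin E_{n/2}$.
Thus $q(V)>0$.

We obtain a metric $g\ge g_0$ with $\sum_{j\le2N}\ell_j(g)>Nn$ and $\ell_{2N}(g)<\frac{n+1}2<\ell_{2N+1}(g)$.
It violates \eqref{eq.main} for $\gamma=1$ and $\Lambda=\frac{n+1}2$.
By Remark~\ref{rem.mix}, it also violates \eqref{eq.main} at some level for each $\gamma\in[0,1)$.

\emph{The case $n=2$.}
Let $g=dr^2+\rho^2d\theta^2$ with $\rho=\sin r+\eps h(r)$, where $h\ge0$ is a nonzero smooth function supported in $\{|\cos r|<\frac13\}$.
On the Fourier mode $e^{i\theta/2}$ the Dirac operator is unitarily equivalent to
\[
\begin{pmatrix}0&\partial_r+\frac1{2\rho}\\-\partial_r+\frac1{2\rho}&0\end{pmatrix}\quad\text{in }L^2((0,\pi);\C^2).
\]
For $\eps=0$ it has the simple eigenvalue $2$, with eigenfunction
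\[
(u_1,u_2)=\sqrt{\sin r}\,\big((3\cos r-1)\cos\tfrac r2,\ (3\cos r+1)\sin\tfrac r2\big).
\]
The derivative of this eigenvalue at $\eps=0$ is a positive multiple of $-\int u_1u_2\,h\,(\sin r)^{-2}dr$.
This is positive because $u_1u_2<0$ on the support of $h$.
Since $\ell_{12}(g_0)=2$ and $\ell_{13}(g_0)=3$, we get $\ell_{12}(g)>2$ for small $\eps>0$.
\end{proof}

\section{Concluding remarks and questions}\label{sec.concl}

\subsection{Twisted and shifted operators}
The proofs of \eqref{eq.main} and \eqref{eq.Weyl} use no curvature identity.
They apply without change if $\D$ is twisted with a Hermitian bundle with metric connection.
The right-hand sides are then multiplied by the rank of that bundle.
For odd $n$ they also apply to $\D-c$ for any $c\in\R$, since no chirality operator is involved.

\subsection{Weaker contraction conditions}
Question~3 in the arXiv version of \cite{B} asks whether \eqref{eq.Baer} persists for maps which contract only $2$-vectors.
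It does not, with any constant and in any dimension.
Indeed, for $0<\eps\le L$ consider the flat torus $(\R/\eps\mathbb Z)\times(\R/L\mathbb Z)^{n-1}$ with a spin structure which is antiperiodic along the first factor.
Then $\ell_1\ge\pi/\eps$.
Compose the diagonal linear map onto $\R^n/\mathbb Z^n$ with a fixed smooth map of degree one to $\Sn$.
The resulting map satisfies $\|\Ext^2df\|\le C/(\eps L)$.
For $L=C/\eps$ and $\eps\to0$ these maps contract $2$-vectors while $\ell_1\to\infty$.

On the other hand, it is shown in \cite{B} that $\ell_1\le\frac n2$ as soon as there is a map $M\to\Sn$ of nonzero degree whose differential has trace norm at most $n$.
Our proof does not cover this situation.

\begin{question}
Does \eqref{eq.main} hold under this trace norm condition?
\end{question}

\subsection{The optimal order}
Let $\gamma_n$ be the infimum of the orders for which \eqref{eq.main} holds for all $M$, $f$ and $\Lambda$ in dimension $n$.
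We have proved $\gamma_n\le n+4$ for $n\ge2$ and $\gamma_n\ge1$ for $n\ge4$.

\begin{question}
Is $\gamma_n$ bounded independently of $n$?
Does the heat trace comparison in Theorem~\ref{thm.traces} hold for all $t>0$?
\end{question}

\end{document}
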